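\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Modu}{\text{-mod}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
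\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{\textbf{On the shortest DG algebra describing $D$-modules on a singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Yang showed that the derived category of $D$-modules on an affine variety $X$ is the category of DG modules over a DG algebra $\Diff(X)^{dg}$. We show that every DG algebra with this property has cohomology in a degree at least $\kappa(X)$, an integer read off from local cohomology along the diagonal. We attain this bound with an explicit algebra whenever the components of $X$ carry maximal Cohen--Macaulay sheaves. For arbitrary affine $X$, we prove that some ordinary ring can be used if and only if the seminormalisation of $X$ is smooth. We also show that on every variety, affine or not, the DG algebra can be taken to be homotopically finitely presented.
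\end{abstract}

\section{Introduction}

On a smooth complex affine variety $X$, a $D$-module is a module over the ring $\Diff(X)$ of differential operators. If $X$ is singular, one follows Kashiwara and uses the category $D\Modu_X$ of $D$-modules on an ambient smooth variety which are supported on $X$. The ring $\Diff(X)$ need not describe this category, and need not be finitely generated \cite{BGG}. It does describe it when $X$ is \textit{cuspidal}, that is, Cohen--Macaulay with smooth seminormalisation $X^{sn}$. This is due to Ben-Zvi and Nevins \cite{BN}, following work of Smith and Stafford \cite{SS} on curves.

For any affine $X$, Yang \cite[Theorem 1.1]{Yang}, building on \cite{GR}, gave an equivalence
$$D\Modu_X^{dg}\cong \Diff(X)^{dg}\Modu.$$
Here $\Diff(X)^{dg}$ is the derived endomorphism algebra of a canonical compact generator $D_X$, and its cohomology lies in degrees $0,\dots,\dim X$. These cohomology groups are the derived functors of differential operators studied in \cite{SVdB,Jeffries}. Jiang \cite{Jiang} constructed the derived ring over a general base, and DG models for derived differential operators are studied in \cite{JMMPQ}.

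These works concern one particular algebra. The category has many other compact generators, so higher cohomology of $\Diff(X)^{dg}$ does not by itself show that a DG algebra is needed. In this paper we allow all generators at once. Call a DG algebra $B$ a \textit{model} for $X$ if there is a triangulated equivalence $D\Modu_X^{dg}\cong B\Modu$. Let $a(X)$ be the least $a$ such that some model has $H^{>a}(B)=0$.

For closed subvarieties $Y,Z\subset X$, let $c(Y,Z)$ be the largest $i$ for which the local cohomology $H^i_\Delta(\cO_{Y\times Z})$ along the diagonal is non-zero (it is $-\infty$ if $Y\cap Z=\emptyset$). Put
$$\kappa(X):=\max_{Y,Z}\Big(c(Y,Z)-\Big\lfloor\frac{\dim Y+\dim Z}{2}\Big\rfloor\Big),$$
where $Y,Z$ run over the irreducible components. For irreducible $X$ this is $c(X,X)-\dim X$.

\begin{theorem}\label{main}
Let $X$ be an affine variety.
\begin{enumerate}
\item Every model $B$ has $H^i(B)\neq0$ for some $i\geq\kappa(X)$. If $X$ is irreducible, then $H^{\kappa(X)}(B)\neq0$.
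\item Suppose that for each $e$, the union $X_e$ of the $e$-dimensional components is the support of a coherent Cohen--Macaulay sheaf. Then there is an explicit model with cohomology in degrees $0,\dots,\kappa(X)$. Hence $a(X)=\kappa(X)$.
\end{enumerate}
\end{theorem}

Part (2) applies if $X$ or its normalisation is Cohen--Macaulay. In the first case the model is $\Diff(X)^{dg}$, so Yang's algebra is then optimal. In general it is not optimal (Example \ref{better}). The case $a(X)=0$ has a geometric description which needs no hypothesis on $X$:

\begin{theorem}\label{ring}
For an affine variety $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X^{sn}$ is smooth.
\item[(b)] $D\Modu_X$ is equivalent to the category of modules over some ring.
\item[(c)] $D\Modu_X$ has enough projectives.
\item[(d)] $D\Modu_X^{dg}$ is equivalent to the derived category of some ring.
\item[(e)] $X$ has a model with no cohomology in positive degrees.
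\item[(f)] $\kappa(X)=0$.
\end{enumerate}
\end{theorem}

That (a) is sufficient is essentially contained in \cite{BN} and \cite[Theorem 1.2]{Yang}. The point is that it is necessary, whichever ring and equivalence are used.\\

We prove Theorem \ref{main} in Section \ref{degrees} and Theorem \ref{ring} in Section \ref{ordinary}.

In Section \ref{calc}, we calculate $a(X)$ in examples, and show that $a(X)=\kappa(X)$ for every irreducible $X$ of dimension at most three. We do not know whether this equality holds for all $X$. The construction in Theorem \ref{main}(2) cannot settle this, because maximal Cohen--Macaulay modules need not exist \cite{Chen,OpenAI}.

Finally, in Section \ref{finite}, we show that the failure of finite generation found in \cite{BGG} disappears in the derived setting:

\begin{theorem}\label{hfp}
For any variety $X$, not necessarily affine, $D\Modu_X^{dg}$ is equivalent to the category of DG modules over a homotopically finitely presented DG algebra. The derived endomorphism algebra of every compact generator has this property. For affine $X$, this includes $\Diff(X)^{dg}$ and the model of Theorem \ref{main}(2).
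\end{theorem}

\begin{convention}
Varieties are reduced, separated and of finite type over $\C$. Outside Section \ref{finite}, $X$ is non-empty and closed in $\mathbb{A}^n$. We write $S=\cO(\mathbb{A}^n)$, $R=\cO(X)=S/I$ and $\cD=\Diff(\mathbb{A}^n)$, and we identify quasi-coherent sheaves with modules.

The category $D\Modu_X$ consists of the right $\cD$-modules in which each element is killed by a power of $I$. The category $D\Modu_X^{dg}$ consists of the objects of the unbounded derived category of $\cD$ with cohomology in $D\Modu_X$. Unmarked Hom and Ext groups are taken there. For modules they agree with those of $D\Modu_X$, by \cite[Proposition 4.7.3]{GR}. For a DG algebra $B$, $B\Modu$ is the derived category of right DG modules.
\end{convention}

\section{The degrees of a model}\label{degrees}

We first express Ext groups of induced $D$-modules as local cohomology. We then prove the lower bound, and lastly construct models attaining it.

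\subsection{Induced modules}

For a complex $F$ of $S$-modules put $\Ind F=F\otimes_S\cD$. If $F$ is perfect, put $F^*=\RHom_S(F,S[n])$. For every complex $M$ of $\cD$-modules we then have
\begin{equation}\label{adj}
\RHom(\Ind F,M)\cong\RHom_S(F,M)\cong M\otimes_S^{\mathbb L}F^*[-n].
\end{equation}
The Grothendieck--Sato formula says that $\cD\cong R\Gamma_\Delta(S\otimes S)[n]$ as an $S$-bimodule. Substituting it into $G\otimes^{\mathbb L}_S\cD\otimes_S^{\mathbb L}F^*[-n]$ gives the following, versions of which appear in \cite{BN,Jeffries,Jiang}.

\begin{formula}\label{sato}
$\Ext^i(\Ind F,\Ind G)\cong H^i_\Delta(G\boxtimes F^*)$, naturally in $F$ and $G$.
\end{formula}

Recall that the top non-vanishing degree of the local cohomology of a finitely generated module depends only on its support, and bounds that of every module with smaller or equal support \cite[Theorem 2.2]{DNT}. Thus
\begin{equation}\label{cd}
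H^i_\Delta(N)=0\quad\text{if $N$ is supported on $Y\times Z$ and $i>c(Y,Z)$,}
\end{equation}
and $c(Y,Z)$ is the maximum of its values on pairs of components. If $Y,Z$ are irreducible and meet, localising at a generic point of $Y\cap Z\subset Y\times Z$ gives
\begin{equation}\label{height}
c(Y,Z)\geq\dim Y+\dim Z-\dim(Y\cap Z).
\end{equation}
Hence $\kappa(X)\geq0$, and $\kappa(X)>0$ if two distinct components meet.

The module $D_X=\Ind R$ is a compact generator of $D\Modu_X^{dg}$, see \cite[Corollary 3.3.3]{GR} and \cite[Theorem 2.2]{Yang}. Perfect complexes over $S$ with the same support generate the same thick subcategory \cite{Neeman}. So $\Ind F$ is a compact generator for every perfect $F$ with support $X$, and $\REnd(\Ind F)$ is a model by Keller's theorem \cite{Keller}. Conversely, a model $B$ gives a compact generator $T$, the image of the free module, with $\Ext^i(T,T)\cong H^i(B)$.

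For an irreducible component $Y$ we use the two objects
$$D_Y=\Ind\cO_Y,\qquad Q_Y=\Ind(\cO_Y^*[-\dim Y]).$$
Functions act on both through their action on $\cO_Y$. Formula \ref{sato} gives an isomorphism of $\cO_{Y\times Z}$-modules
\begin{equation}\label{QD}
\Ext^i(Q_Z,D_Y)\cong H_\Delta^{i+\dim Z}(\cO_{Y\times Z}).
\end{equation}
The complexes $\cO_Y$ and $\cO_Y^*[-\dim Y]$ are isomorphic at the generic point of $Y$. Clearing denominators and inducing, we obtain $0\neq g\in\cO_Y$ and maps
\begin{equation}\label{ab}
\alpha:Q_Y\to D_Y,\qquad\beta:D_Y\to Q_Y,\qquad\alpha\beta=g,\quad\beta\alpha=g.
\end{equation}

\subsection{The lower bound}

We need the case of affine domains of \cite[Question 1.1]{HJ}, and we include a proof.

\begin{lemma}\label{faithful}
Let $C$ be a domain of finite type over $\C$, let $\fb$ be a proper ideal, and let $c$ be the largest integer with $H^c_\fb(C)\neq0$. Then no non-zero $g\in C$ kills $H^c_\fb(C)$.
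\end{lemma}

\begin{proof}
The functor $H=H^c_\fb$ is right exact. Choose a prime $\fp$ maximal subject to $H(C/\fp)\neq0$. Put $\bar C=C/\fp$, with fraction field $L$. For $0\neq u\in\bar C$, a prime filtration shows that $H(\bar C/u\bar C)=0$. So $u$ acts surjectively on $H(\bar C)$.

Let $C'=L\otimes_\C C$, and let $\fn$ be the kernel of the multiplication map $C'\to L$. The element $g=1\otimes g$ is a non-zero-divisor of $C'$. By Artin--Rees, $gC'\cap\fn^N\subset g\fn$ for some $N$. So the $L$-linear map $gC'\to L$, $gy\mapsto y\bmod\fn$, extends to an $L$-linear map $\phi:C'\to L$ killing $\fn^N$. Then $P(y)=\phi(1\otimes y)$ is a differential operator $C\to L$ with $P(gy)=\bar y$. Modules of principal parts are finitely generated, so $uP$ takes values in $\bar C$ for some $0\neq u\in\bar C$.

Differential operators extend uniquely to localisations. Hence $uP$ induces a map of \v{C}ech complexes, and so a map $H(C)\to H(\bar C)$. Its composite with $g:H(C)\to H(C)$ is $u$ times the natural surjection $H(C)\to H(\bar C)$, which is non-zero.
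\end{proof}

The next lemma says that, up to a function, every generator has $D_Y$ and $Q_Y$ as direct summands.

\begin{lemma}\label{factor}
Let $T$ be a compact generator and $Y$ an irreducible component of $X$. There are integers $m_Y$, $N$ and a non-zero $g_Y\in\cO_Y$ such that the endomorphisms $g_Y$ of $D_Y$ and of $Q_Y$ both factor through $T[m_Y]^{\oplus N}$.
\end{lemma}

\begin{proof}
Choose $h\in S$ such that $U=X\cap\{h\neq0\}$ is smooth, non-empty and contained in $Y$. The ring $E=\Diff(U)$ is a simple Noetherian domain. Let $K$ be its skew field of fractions. Under Kashiwara's equivalence $D_Y|_U$ becomes $E$, and $T|_U$ becomes a perfect complex $P$. As $D_Y$ lies in the thick subcategory generated by $T$, we have $H^m(P\otimes_EK)\neq0$ for some $m$. The composition pairing
$$\Hom_E(P[m],E)\times\Hom_E(E,P[m])\to E$$
becomes a perfect pairing over $K$, so it is non-zero. Its values span a two-sided ideal, which must be $E$. Hence the identity of $D_Y|_U$ is a finite sum $\sum s_jt_j$, with $t_j:D_Y|_U\to T[m]|_U$ and $s_j:T[m]|_U\to D_Y|_U$.

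By (\ref{adj}), $t_jh^k$ extends to a map $D_Y\to T[m]$ for large $k$. The direct image of $D_Y|_U$ is $\Ind(\cO_Y[h^{-1}])$, which is the colimit of $D_Y\xrightarrow{h}D_Y\xrightarrow{h}\cdots$. Since $T$ is compact, $h^ks_j$ extends to a map $T[m]\to D_Y$ for large $k$. The restriction map $\End(D_Y)=\Diff(Y)\to\Diff(U)$ is injective, so the sum of the composites of these extensions is $h^{2k}$. Take $m_Y=m$ and $g_Y=gh^{2k}$, with $g$ as in (\ref{ab}). On $Q_Y$ this function acts as $\beta h^{2k}\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $Y,Z$ be components which meet, and put $b=c(Y,Z)-\dim Z$. By (\ref{QD}) and Lemma \ref{faithful}, there is $\xi:Q_Z\to D_Y[b]$ with $g_Y\,\xi\, g_Z\neq0$. By Lemma \ref{factor}, this map factors through a map from a sum of copies of $T[m_Z]$ to a sum of copies of $T[m_Y+b]$. Therefore
\begin{equation}\label{nonzero}
\Ext^{\,c(Y,Z)-\dim Z+m_Y-m_Z}(T,T)\neq0.
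\end{equation}
For irreducible $X$, take $Y=Z=X$. In general, exchange $Y$ and $Z$ as well. The two resulting degrees add up to $2c(Y,Z)-\dim Y-\dim Z$, so one of them is at least $c(Y,Z)-\lfloor(\dim Y+\dim Z)/2\rfloor$.
\end{proof}

\subsection{Models attaining the bound}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $F_e$ be a Cohen--Macaulay module with support $X_e$. Then $F_e^*=F_e'[e]$, where $F'_e$ is again Cohen--Macaulay with support $X_e$. Our model is $\REnd(T)$, where
$$T=\bigoplus_eT_e,\qquad T_e=\Ind(F_e)[\lfloor e/2\rfloor].$$
By Formula \ref{sato},
$$\Ext^i(T_f,T_e)\cong H_\Delta^{\,i+\lfloor e/2\rfloor+\lceil f/2\rceil}(F_e\boxtimes F'_f).$$
Note that $\lfloor (e+f)/2\rfloor\leq\lfloor e/2\rfloor+\lceil f/2\rceil\leq\max(e,f)$. The first inequality and (\ref{cd}) give vanishing for $i>\kappa(X)$. The module $F_e\boxtimes F'_f$ is Cohen--Macaulay, and the diagonal has codimension at least $\max(e,f)$ in its support. So the second inequality gives vanishing for $i<0$.
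\end{proof}

If $X$ is Cohen--Macaulay, the $X_e$ are disjoint, and $F_e=\cO_{X_e}$ gives $\Diff(X)^{dg}$. Without Cohen--Macaulay modules we still have the following.

\begin{proposition}\label{S2}
If $X$ is irreducible of dimension $d$, then $a(X)\leq\max(\kappa(X),d-2)$.
\end{proposition}

\begin{proof}
Let $F$ be the normalisation of $R$. The complex $F^*$ lies in degrees $\geq-d$. As $F$ satisfies Serre's condition $S_2$, the support of $H^{-j}(F^*)$ has dimension at most $j-2$ for $j<d$. By Formula \ref{sato}, $\Ext^i(\Ind F,\Ind F)$ is filtered by subquotients of the groups $H^{i+j}_\Delta(F\boxtimes H^{-j}(F^*))$. For $j=d$ this group vanishes when $i>\kappa(X)$. For $j<d$ it vanishes when $i>d-2$, for dimension reasons.
\end{proof}

\section{$D$-modules as modules over an ordinary ring}\label{ordinary}

We first reduce Theorem \ref{ring} to a statement about normal varieties. The rest of the section proves that statement by reduction modulo $p$. As $X$ is not assumed to be Cohen--Macaulay, $D_X$ will only be projective up to a fixed function $g$, and we have to keep track of the resulting errors.

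\subsection{Reduction to the normal case}

\begin{lemma}\label{proj}
Let $X$ be irreducible of dimension $d$, with $c(X,X)=d$. Let $F$ be a perfect complex such that $F^*[-d]$ is a module supported on $X$. Then $\Ext^{i}(\Ind F,M)=0$ for all $i>0$ and $M\in D\Modu_X$.
\end{lemma}

\begin{proof}
If $M$ is induced from an $S$-module supported on $X$, use Formula \ref{sato} and (\ref{cd}). Every $M$ is a quotient of such a module, namely $\Ind M$. By (\ref{adj}) the groups vanish for all $M$ once $i>n-d$. Now use descending induction on $i$.
\end{proof}

\begin{theorem}\label{normal}
An irreducible normal affine variety $X$ with $c(X,X)=\dim X$ is smooth.
\end{theorem}

For Cohen--Macaulay varieties, the condition $c(X,X)=\dim X$ is what \cite{BN} call being \textit{very good}.

\begin{proof}[Proof of Theorem \ref{ring}, given Theorem \ref{normal}]
Assume (a). The components of $X$ are then disjoint, so we may take $X$ irreducible of dimension $d$. Put $F=\cO(X^{sn})$. The preimage of $\Delta$ in $X^{sn}\times X^{sn}$ is the diagonal of a smooth variety. So $H_\Delta^{>d}(F\boxtimes F)=0$, and $c(X,X)=d$. By Lemma \ref{proj}, the compact generator $\Ind F$ is a finitely generated projective generator of $D\Modu_X$. This gives (b) and (d).

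Clearly (b) implies (c), and (d) implies (e). Theorem \ref{main}(1) shows that (e) implies (f).

Assume (c). Let $Z$ be a component, and choose a surjection $P\to D_Z$ with $P$ projective. Over a smooth open set $U=X\cap\{h\neq0\}\subset Z$ it splits, by Kashiwara's equivalence. Clearing denominators as in Lemma \ref{factor}, we find a non-zero function whose action on $Q_Z$ factors through $P$. This function kills $\Ext^{>0}(Q_Z,D_Y)$ for every component $Y$. By (\ref{QD}) and Lemma \ref{faithful}, $c(Y,Z)\leq\dim Z$. By symmetry $c(Y,Z)\leq\dim Y$, and (f) follows.

Assume (f). By (\ref{height}) the components are disjoint, so we may again take $X$ irreducible of dimension $d$. Let $\tilde X$ be its normalisation and $W=\tilde X\times_X\tilde X$. By (\ref{cd}), $H_W^{>d}(\cO_{\tilde X\times\tilde X})=0$, so every component of $W$ has dimension at least $d$. Such a component is finite over $X$, hence dominates $X$, hence is the diagonal. Thus $\tilde X\to X$ is bijective, so $\tilde X=X^{sn}$, and $c(\tilde X,\tilde X)=d$. Theorem \ref{normal} gives (a).
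\end{proof}

\subsection{An idempotent ideal}

For the rest of the section, $X$ is as in Theorem \ref{normal}, of dimension $d\geq1$. Write $\Lambda=\End(D_X)=\Diff(X)$.

\begin{lemma}\label{g}
There is a non-zero $g\in R$ with the following properties.
\begin{enumerate}
\item The map $g:D_X\to D_X$ lifts along every surjection $M\to D_X$ in $D\Modu_X$.
\item Every $M\in D\Modu_X$ is the sum of the images of the maps $\phi g$, for $\phi:D_X\to M$.
\end{enumerate}
If $X$ is Cohen--Macaulay, we can take $g=1$.
\end{lemma}

\begin{proof}
If $X$ is Cohen--Macaulay, $D_X$ is a projective generator by Lemma \ref{proj}. In general take $g,\alpha,\beta$ from (\ref{ab}). By Lemma \ref{proj}, $\Hom(Q_X,-)$ preserves surjections, and (1) follows.

Let $M'$ be the quotient of $M$ by the sum in (2). A map $Q_X\to M'$ lifts to a map $\psi:Q_X\to M$, and $\psi g^2=(\psi\beta)g\alpha$. Hence $g^2$ kills $\Hom(Q_X,M')$, which is $\Tor^S_{n-d}(M',R)$ by (\ref{adj}).

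Suppose $M'\neq0$, and let $\fp\subset S$ be minimal in its support, of height $s$. A $D$-module over a power series ring in characteristic zero which is supported at the closed point is a sum of copies of the injective hull of the residue field \cite[Theorem 2.4]{Lyubeznik}. Applied to the completion of $S_\fp$, this shows that $M'_\fp$ is a non-zero sum of copies of $H^s_\fp(S_\fp)=R\Gamma_\fp(S_\fp)[s]$. So $\Tor^S_{n-d}(M',R)_\fp$ is a non-zero sum of copies of $H_\fp^{\dim R_\fp}(R_\fp)$. This module is non-zero and $g$ acts surjectively on it, a contradiction.
\end{proof}

Put $J=\Lambda g\Lambda$ and $\tilde J=J\otimes_\Lambda J$. The use of $\tilde J$ is borrowed from almost ring theory \cite{GabberRamero}. Let $\cP^k=(R\otimes R)/I_\Delta^{k+1}$ be the algebra of principal parts. Write $p_1^*,p_2^*$ for base change along the two maps $R\to\cP^k$.

\begin{lemma}\label{J}
We have $J^2=J$ and $JD_X=D_X$. The right $\Lambda$-module $\tilde J$ is finitely presented. For every $k$, there is an isomorphism $p_1^*\tilde J\cong p_2^*\tilde J$ of $(\cP^k,\Lambda)$-bimodules.
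\end{lemma}

\begin{proof}
By Lemma \ref{g}(2), $JD_X=D_X$, and $D_X$ generates the Grothendieck category $D\Modu_X$. By the Gabriel--Popescu theorem \cite[Chapter X]{Stenstrom}, the functor $t=-\otimes_\Lambda D_X$ is exact, and identifies $D\Modu_X$ with the quotient of the category of right $\Lambda$-modules by $\ker t$.

If $WJ=0$ then $tW=0$, since $JD_X=D_X$. Conversely, suppose $tW=0$, and let $K\subset\Lambda$ be the annihilator of an element of $W$. Exactness gives $KD_X=D_X$. Lifting $g$ along the surjection $\bigoplus_KD_X\to D_X$ shows that $g\in K$. So $\ker t$ consists exactly of the modules killed by $J$. It is closed under extensions, hence $J^2=J$.

The localisation functor $W'\mapsto\Hom(D_X,tW')$ of this quotient is therefore $\Hom_\Lambda(J,\Hom_\Lambda(J,-))$, see \cite[Chapter IX, \S1]{Stenstrom}. Thus, naturally in $W$ and $W'$,
\begin{equation}\label{left}
\Hom(tW,tW')\cong\Hom_\Lambda(W\otimes_\Lambda\tilde J,W').
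\end{equation}
For $W=\Lambda$ the left side commutes with filtered colimits in $W'$, so $\tilde J$ is finitely presented.

Finally, Taylor's formula for the left $\cD$-module $\cD$, restricted to $X\times X$, gives an isomorphism $p_1^*D_X\cong p_2^*D_X$ of $(\cP^k,\cD)$-bimodules. As $p_i^*D_X=t(p_i^*\Lambda)$, the last claim follows from (\ref{left}) and Yoneda's lemma.
\end{proof}

\subsection{Reduction modulo $p$}

Fix a non-principal ultrafilter on the set of primes. The words `almost all $p$' refer to it. The ultraproduct of the fields $\overline{\mathbb F}_p$ is algebraically closed, of characteristic zero and of the cardinality of the continuum. We identify it with $\C$.

A finite collection of varieties, coherent sheaves, maps and differential operators is defined over a finitely generated subring of $\C$. This subring maps to $\overline{\mathbb F}_p$ for almost all $p$, which gives reductions $X_p$, $R_p$, and so on. By generic flatness and constructibility, any given identity, exact sequence or dimension is preserved for almost all $p$. So are integrality, normality and smoothness. An element of $\Lambda$ is represented by an element of $\cD$, so its reduction is an $R_p^p$-linear operator on $R_p$. We omit the subscript $p$ on fixed elements and ideals.

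We write $\ell$ for length. If $W$ is a finitely generated module of dimension at most $j$ over an affine algebra, and $W/\fq W$ has finite length, then
\begin{equation}\label{HK}
\ell(W_p/\fq^{[p]}W_p)=O(p^j)\quad\text{for almost all }p.
\end{equation}
Indeed, $\fq^{[p]}\supset\fq^{sp}$ if $\fq$ has $s$ generators, and reduction preserves the Hilbert--Samuel function by generic freeness.

Fix a point $x\in X$ with maximal ideal $\fm$. A \textit{family} is a collection $\fc=(\fc_p)$ of ideals $\fc_p\subset R_p$. Statements about families are understood to hold for almost all $p$. We call $\fc$
\begin{itemize}
\item \textit{primary} if $\fc_p$ is $\fm$-primary;
\item \textit{stable} if $P\fc\subset\fc$ for each $P\in\Lambda$;
\item \textit{horizontal} if it is primary and $(\fc\otimes1)\cP^k_p=(1\otimes\fc)\cP^k_p$ for each $k$.
\end{itemize}
The exceptional primes may depend on $P$ and $k$. Horizontal families are stable, because an operator of order at most $k$ factors through $\cP^k$.

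By Lemma \ref{J}, $J=\sum P_i\Lambda$ for finitely many $P_i$. For stable $\fc$, put $J\fc=\sum P_i\fc$. On ultraproducts this is the usual product of an ideal and a $\Lambda$-module. So $J\fc$ is a stable family, $g\fc\subset J\fc$, and $J(J\fc)=J\fc$. Since $JD_X=D_X$, we can write $1\equiv\sum P_i\Theta_i$ modulo $I\cD$, with $\Theta_i\in\cD$. Reducing this identity gives $JR_p=R_p$. By $R_p^p$-linearity, $\fm^{[p]}$ is stable and $J\fm^{[p]}=\fm^{[p]}$.

\begin{lemma}\label{horizontal}
There is $\epsilon>0$ such that every horizontal family $\fh$ satisfies the following.
\begin{enumerate}
\item The Hilbert--Samuel multiplicity $e(\fh_p)$ is at least $p^d$.
\item $u\notin\fh$ for each non-zero $u\in R$.
\item $\ell(R_p/(\fh_p:g))\geq\epsilon p^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a resolution $Z\to X$ with a prime divisor $E$ mapping to $x$. Let $v$ be the order of vanishing along $E$, or along $E_p$. The case $k=1$ of horizontality says that $d\fh_p\subset\fh_p\Omega^1$. So $\fh_p\cO_{Z_p}$ is stable under all vector fields. By Cartier descent \cite[Theorem 5.1]{Katz}, it equals $\fb^{[p]}$ for an ideal sheaf $\fb$. In particular $v\geq p$ on $\fh_p$, which gives (2).

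On the blow-up of $\fb$, the ideal $\fh_p$ becomes $\cO(-pG)$ for a Cartier divisor $G$. By birational invariance of Segre classes \cite[\S\S4.2--4.3]{Fulton}, $e(\fh_p)=(-1)^{d-1}p^d\deg G^d$. This is a positive multiple of $p^d$, which gives (1).

Write a transcendence basis of $\C(E)$ as the residues of $y_2/y_1,\dots,y_d/y_1$, where the $y_i\in\fm$ have a common value $w$. The same description holds modulo $p$. The monomials in the $y_i$ of degree less than $(p-v(g))/w$ are then linearly independent modulo $\{v\geq p-v(g)\}$. This ideal contains $(\fh_p:g)$, which gives (3).
\end{proof}

\begin{lemma}\label{relations}
Let $\fc\subsetneq\fc'$ be stable families, with $\fc$ primary and $J\fc'=\fc'$. There are a horizontal family $\fh$ and generators $n_1,\dots,n_m$ of $N_p=\fc'_p/\fc_p$ (with $m$ depending on $p$) such that
$$\sum a_in_i=0\quad\Longrightarrow\quad ga_i\in\fh_p\text{ for all }i.$$
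In particular, $\ell(N_p)\geq\epsilon p^d$.
\end{lemma}

\begin{proof}
The ultraproduct $N$ of the $N_p$ is a left $\Lambda$-module with $JN=N$. Put $L=\tilde J\otimes_\Lambda N$. The multiplication map $\mu:L\to N$ is onto. For $j,j'\in J$ and $l\in L$ we have $jj'l=j\otimes j'\otimes\mu(l)$. So $\ker\mu$ is killed by $J^2=J$, hence by $g$.

A finite presentation of $\tilde J$ writes $L$ as the cokernel of a map $N^b\to N^a$ given by a matrix over $\Lambda$. So $L$ is the ultraproduct of the finite-dimensional cokernels $L_p$ of the reduced matrices. The same holds for any finitely presented right $\Lambda$-module in place of $\tilde J$. A map of such modules is given by a matrix, so it induces linear maps for almost all $p$. An identity between such maps holds for almost all $p$ if it holds on the ultraproduct.

Apply this to $\mu$ and to the action of the coordinate functions. We find that $L_p$ is an $R_p$-module which surjects onto $N_p$ with kernel killed by $g$. Apply it also to the isomorphisms of Lemma \ref{J}. We find that for each $k$ there is a $\cP^k_p$-linear isomorphism $p_1^*L_p\cong p_2^*L_p$ for almost all $p$. These properties persist if we replace $L_p$ by its localisation at $x$, which we do.

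Let $l_1,\dots,l_m$ be minimal generators of $L_p$, with images $n_i$. Let $\fh_p$ be the Fitting ideal $\operatorname{Fitt}_{m-1}(L_p)$, which is generated by the coefficients of the relations among the $l_i$. It is $\fm$-primary. Fitting ideals commute with base change, so $\fh$ is horizontal. If $\sum a_in_i=0$, then $\sum ga_il_i=0$, so $ga_i\in\fh_p$. In particular the annihilator of $n_1$ lies in $(\fh_p:g)$, and Lemma \ref{horizontal}(3) bounds the length.
\end{proof}

\begin{lemma}\label{largest}
There is a stable family $\fa\supset\fm^{[p]}$, contained in a horizontal family, such that $J\fa=\fa$ and $g\fc\subset\fa$ for every stable primary family $\fc$.
\end{lemma}

\begin{proof}
Consider the stable primary families $\fa\supset\fm^{[p]}$ with $J\fa=\fa$. They include $\fm^{[p]}$ and are closed under sums. By (\ref{HK}) and Lemma \ref{relations}, chains of them have bounded length. So there is a largest one, $\fa$. For any stable primary $\fc$, it contains $J\fc+\fm^{[p]}$, hence $g\fc$.

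Lemma \ref{relations} applied to $R_p/\fa_p$ gives a horizontal $\fh$ with $g\fa\subset\fh$. Both families are stable, so $\fa=J\fa=\Lambda g\Lambda\fa\subset\fh$.
\end{proof}

The next argument is a variant of Serre's proof that a local ring of finite global dimension is regular.

\begin{proposition}\label{length}
$\ell(R_p/\fa_p)\geq p^d$ for almost all $p$.
\end{proposition}

\begin{proof}
We first find $0\neq u\in R$ which kills $\Ext^{d+1}_{R_p}(-,-)$ for almost all $p$. Take an exact sequence
$$0\to\Omega\to G_{d-1}\to\dots\to G_0\to R\to0$$
of $R\otimes R$-modules, with the $G_i$ finite free. At the generic point of the diagonal, $R\otimes R$ is regular of dimension $d$. So $\Ext^{d+1}_{R\otimes R}(R,-)$ takes values in torsion $R$-modules. Hence, for some $u\neq0$, the endomorphism $u\otimes1$ of $\Omega$ factors through a finite free module. All this persists modulo $p$. The sequence splits as a sequence of right modules, so tensoring it with a module $M$ exhibits $\Omega_p\otimes_{R_p}M$ as a $d$-th syzygy of $M$. On this syzygy $u$ factors through a free module, as required.

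Now work over the local ring $O$ of $X_p$ at $x$, and put $\bar O=O/\fa_pO$. Apply Lemma \ref{relations} to $\fa/\fm^{[p]}\fa$. By Nakayama's lemma, the $n_i$ lift to generators $f_1,\dots,f_m$ of $\fa_pO$. Since $g\fh\subset\fa$, a relation $\sum a_if_i=0$ forces $g^2a_i\in\fa_pO$. So $f_j\mapsto g^2\delta_{ij}$ defines elements
$$\theta_i\in\Hom_O(\fa_pO,\bar O)=\Ext^1_O(\bar O,\bar O).$$

Let $K$ be the Koszul complex on the $f_i$, with augmentation $\eta:K\to\bar O$. Let $\iota_i:K\to K[1]$ be contraction with the $i$-th dual basis vector. The complex $\Hom_O(K,\bar O)$ has zero differential, so maps $K\to\bar O[j]$ in the derived category are just linear maps $K_j\to\bar O$. Comparing values on $K_1$ gives $\theta_i\eta=\pm g^2\eta\iota_i$. If $m>d$, it follows that
$$\theta_1\cdots\theta_{d+1}\eta=\pm g^{2d+2}\eta\,\iota_1\cdots\iota_{d+1}.$$
The left side is killed by $u$, so $ug^{2d+2}\in\fa_p$. As $\fa$ lies in a horizontal family, Lemma \ref{horizontal}(2) excludes this for almost all $p$.

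Hence $m\leq d$, and $\fa_pO$ is a parameter ideal. Its colength is therefore at least $e(\fa_p)$. Since $\fa$ lies in a horizontal family, $e(\fa_p)\geq p^d$ by Lemma \ref{horizontal}(1).
\end{proof}

\subsection{Smoothness}

Let $\hat O$ be the completed local ring of $X_p$ at $x$. It is a normal domain, finite of rank $p^d$ over $\hat O^p$. We now use the link between differential operators and Frobenius summands, as in \cite{SVdB}.

\begin{proposition}\label{free}
For almost all $p$, the $\hat O^p$-module $\hat O$ has a free direct summand of rank at least $p^d-\ell(R_p/(\fm^{[p]},g))$.
\end{proposition}

\begin{proof}
Let $\mathcal E=\End_{\hat O^p}(\hat O)$. The $\mathcal E$-submodules of $\hat O$ are ideals, so there is a largest proper one, and it contains $\fm^{[p]}$. Its contraction $\fc_p$ to $R_p$ defines a stable primary family, so $g\fc\subset\fa$. The simple $\mathcal E$-module $\Sigma=R_p/\fc_p$ therefore has dimension
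$$r\geq\ell(R_p/(\fa_p:g))=\ell(R_p/\fa_p)-\ell(R_p/(\fa_p,g))\geq p^d-\ell(R_p/(\fm^{[p]},g)).$$
By (\ref{HK}), the right side is $p^d-O(p^{d-1})$.

Write $\hat O=\bigoplus M_i^{\oplus r_i}$, with the $M_i$ pairwise non-isomorphic indecomposable $\hat O^p$-modules. Modulo its radical, $\mathcal E$ is the product of the matrix algebras of sizes $r_i$ over $\overline{\mathbb F}_p$. So $\Sigma$ corresponds to some $M_i$, with $r_i=r>p^d/2$. This $M_i$ is torsion-free and must have rank one. By normality, $\End(M_i)=\hat O^p$.

Let $\sigma:M_i\to\hat O$ and $\pi:\hat O\to M_i$ be an inclusion and its projection. The map $\phi(a)=\pi a\sigma\in\End(M_i)=\hat O^p$ is an $\hat O^p$-linear retraction of $\hat O$ onto $\hat O^p$. It is a primitive idempotent of $\mathcal E$. It fixes $1$, so it acts non-trivially on $\Sigma$. Hence $M_i$ is isomorphic to its image $\hat O^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
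We first show that $X$ is Cohen--Macaulay. Let $A\subset R$ be a Noether normalisation, of degree $\rho$, and let $\fq$ be a maximal ideal of $A$. Applying Proposition \ref{free} at each point above $\fq$ gives
$$\ell(R_p/\fq^{[p]}R_p)\geq\big(p^d-O(p^{d-1})\big)\dim_\C R/\fq R.$$
There is a map $A^\rho\to R$ with torsion cokernel. So by (\ref{HK}), the left side is at most $\rho p^d+O(p^{d-1})$. Hence $\dim_\C R/\fq R\leq\rho$ for every $\fq$. Thus $R$ is projective over $A$, and so it is Cohen--Macaulay.

By Lemma \ref{g}, we can now repeat the whole argument with $g=1$. Proposition \ref{free} then says that $\hat O$ is free over $\hat O^p$. By Kunz's theorem \cite{Kunz}, $X_p$ is smooth at $x$ for almost all $p$. By the Jacobian criterion, $X$ is smooth at $x$.
\end{proof}

\section{Calculation of the optimal degree}\label{calc}

\begin{corollary}\label{top}
Let $X$ be irreducible of dimension $d\geq1$.
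\begin{enumerate}
\item $a(X)=\kappa(X)$ if $\kappa(X)=0$ or $\kappa(X)\geq d-2$. In particular this holds whenever $d\leq3$.
\item $a(X)\leq d$, with equality if and only if some point of $X$ has two analytic branches which meet only at that point.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines Theorem \ref{main}(1), Theorem \ref{ring} and Proposition \ref{S2}. These also show that $a(X)\leq d$, with equality exactly when $c(X,X)=2d$. By the Hartshorne--Lichtenbaum theorem \cite{Hartshorne}, this happens exactly when some branch of $X\times X$ at a point $(x,x)$ meets the diagonal only in that point. The branches of $X\times X$ are the products of branches of $X$.
\end{proof}

\begin{example}
For an irreducible surface, $a(X)=0$ if $X^{sn}$ is smooth, $a(X)=2$ if two branches meet in an isolated point, and $a(X)=1$ in all other cases.

For a hypersurface in $\mathbb{A}^n$, the diagonal is cut out by $n$ equations, so $\kappa(X)\leq1$. Hence $a(X)=0$ if $X$ is cuspidal, and $a(X)=1$ otherwise.
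\end{example}

\begin{example}
Let $X=\mathbb{A}^d/G$, where $d\geq2$ and $G\neq1$ is a finite linear group acting freely away from $0$. The preimage of the diagonal in $\mathbb{A}^{2d}$ is a union of $|G|$ subspaces meeting pairwise only in $0$. The Mayer--Vietoris sequence shows that its local cohomology is non-zero in degree $2d-1$. With Corollary \ref{top}, this gives $a(X)=d-1$. So the cohomology of $\Diff(X)^{dg}$ in degree $d-1$, found in \cite[Section 5]{Yang}, cannot be removed by any change of generator.
\end{example}

\begin{example}\label{better}
Let $R=\C+(x_1,\dots,x_d)^2\subset\C[x_1,\dots,x_d]$, with $d\geq2$. Then $X^{sn}=\mathbb{A}^d$, so $a(X)=0$. However, $R^*$ has cohomology in degrees $-d$ and $-1$ only, and $H^{-1}(R^*)=\C^d$. So Formula \ref{sato} gives $H^{d-1}(\Diff(X)^{dg})\neq0$.

Next let $X$ be the union of a hyperplane and a transversal line in $\mathbb{A}^{d+1}$. Theorem \ref{main} gives $a(X)=\lceil(d+1)/2\rceil$. For $T=D_X$ both integers $m_Y$ are zero, so (\ref{nonzero}) gives $H^d(\Diff(X)^{dg})\neq0$.
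\end{example}

\section{Finite presentation}\label{finite}

In this section $X$ is any variety, and $D\Modu^{dg}_X$ is the DG category of crystals of \cite{GR}. Tensor products, fibres and pushouts are derived.

A DG algebra is \textit{homotopically finitely presented} (hfp) if it is a homotopy retract of an algebra $\C\langle z_1,\dots,z_N\rangle$ with $dz_i\in\C\langle z_1,\dots,z_{i-1}\rangle$. Equivalently, it is a compact object in the $\infty$-category of DG algebras. A compactly generated DG category is of \textit{finite type} if it is the category of modules over an hfp algebra. We use two facts.
\begin{itemize}
\item The categories of finite type are the compact objects among compactly generated DG categories, with continuous functors preserving compact objects as morphisms. So they are closed under pushouts. In such a category, every compact generator has an hfp endomorphism algebra \cite[Section 2]{TV}.
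\item For a smooth variety $Y$, the category $\operatorname{QCoh}(Y)$ is of finite type \cite{Efimov}.
\end{itemize}
The idea of proving such finiteness by resolution of singularities is taken from \cite{Efimov}.

\begin{lemma}\label{smooth}
If $Y$ is smooth, then $D\Modu_Y^{dg}$ is of finite type.
\end{lemma}

\begin{proof}
Write $\operatorname{QCoh}(Y)=E\Modu$ with $E$ hfp. The monoidal category of $E$-bimodules is $\operatorname{QCoh}(Y\times Y)$ under convolution, and coherent sheaves correspond to perfect bimodules. The sheaf of differential operators corresponds to a DG algebra $B$ under $E$, with $B\Modu=D\Modu_Y^{dg}$. The order filtration $F_\bullet B$ has $\gr B=\operatorname{Sym}\mathcal T_Y$, where $\mathcal T_Y$ is the tangent sheaf. By the Koszul resolution, the part of weight $k$ of $E\otimes_{\gr B}E$ is $\bigwedge^k\mathcal T_Y[k]$.

We construct filtered algebras $E=B_0\to B_1\to\cdots$ over $B$, such that $F_jB_k\cong F_jB$ for $j\leq k$, and $E\otimes_{\gr B_k}E$ has weights at most $k$. Given $B_k$, let $K$ be the fibre of $F_{k+1}B_k\to F_{k+1}B$, placed in filtration degree $k+1$. Let $B_{k+1}$ be the pushout of algebras
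$$B_k\leftarrow T_E(K)\to E,$$
where $T_E$ is the tensor algebra and the right arrow is the augmentation. This leaves $F_j$ unchanged for $j\leq k$, and replaces $F_{k+1}B_k$ by the cone of $K\to F_{k+1}B_k$, which is $F_{k+1}B$. It changes $E\otimes_{\gr B_k}E$ only by adding $K[2]$ in weight $k+1$.

As $\gr B_{k+1}$ and $\gr B$ agree in weights up to $k+1$, so do their bar constructions. Hence $K\cong\bigwedge^{k+1}\mathcal T_Y[k-1]$. This bimodule is perfect, so $T_E(K)$ is hfp, and by induction so is $B_{k+1}$. Moreover $K=0$ for $k\geq\dim Y$, so $B\cong B_{\dim Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hfp}]
We use induction on $\dim X$. Let $\pi:Y\to X$ be a resolution which is an isomorphism outside a nowhere dense closed subvariety $i:Z\to X$, and let $W=\pi^{-1}(Z)$. Consider the functor given by $!$-pullback,
$$D\Modu^{dg}_X\to D\Modu^{dg}_Y\times_{D\Modu^{dg}_W}D\Modu^{dg}_Z.$$
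It is conservative, since an object whose $!$-restrictions to $Z$ and $X\setminus Z$ vanish is zero. Its left adjoint sends a pair $(M,N)$, with common restriction $L$ to $W$, to the pushout of $\pi_*M\leftarrow(\pi|_W)_*L\to i_*N$. By base change, this pushout restricts to $N$ on $Z$, and to $M|_{Y\setminus W}$ on $X\setminus Z$. So the unit is an isomorphism on $Z$, hence on $W$, and also on $Y\setminus W$. The functor is therefore an equivalence.

Passing to left adjoints, $D\Modu^{dg}_X$ is the pushout of the categories for $Y$ and $Z$ under the category for $W$. The functors in this diagram are proper direct images, which preserve compact objects. The three categories are of finite type, by Lemma \ref{smooth} and induction. Hence so is $D\Modu_X^{dg}$.
\end{proof}

\end{document}
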